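# A short proof of the impossibility theorem for generalized measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agostini, Barrera and Dimonte proved that a space of transfinite sequences of weight $\lambda\ge\mathfrak c$ carries no continuous $\lambda^+$-measure with values in a positively totally ordered monoid. We give a short, self-contained proof with no case distinction on the monoid. The same argument applies to $\lambda^+$-algebras on arbitrary spaces of weight at most $\lambda$, where it weakens their hypothesis $2^{<\lambda}=\lambda>\omega$ to $\lambda\ge\mathfrak c$.

## 1. The theorem

We work in ZFC. Throughout, $\mathfrak c=2^{\aleph_0}$ and $\lambda$ is an infinite cardinal. The definitions are those of [1].

A *positively totally ordered monoid* is a nontrivial monoid $(S,+,0)$ with a total order in which $0$ is least and $+$ is nondecreasing in each argument. It need not be commutative, cancellative or complete. An *infinitary sum* on $S$ is a partial function $\mathsf{Sum}$ from ordinal-indexed sequences in $S$ to $S$ with two properties.

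- **(S1)** On finite sequences in its domain it agrees with $+$, and the empty sum is $0$.
- **(S2)** If $s$ has limit length, and $s$ and cofinally many of its proper initial segments are in the domain, then $\mathsf{Sum}(s)$ is the supremum of the sums of its proper initial segments in the domain.

A *weak $\lambda^+$-measure space* is a triple $(X,\mathfrak M,\mu)$. Here $X$ is a topological space, $\mathfrak M\subseteq\mathcal P(X)$ contains the open sets and is closed under unions of at most $\lambda$ sets, and $\mu:\mathfrak M\to S$ satisfies the following axioms for some $S$ and $\mathsf{Sum}$ as above.

- **(M1)** $\mu(\emptyset)=0$.
- **(M2)** $\mu(X)>0$.
- **(M3)** If $E\subseteq F$ are in $\mathfrak M$, then $\mu(E)\le\mu(F)$.
- **(M4)** If $\delta<\lambda^+$ and $(E_i)_{i<\delta}$ are pairwise disjoint sets in $\mathfrak M$, then $\mathsf{Sum}_{i<\delta}\,\mu(E_i)$ is defined and equals $\mu(\bigcup_{i<\delta}E_i)$.
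- **(M5)** If $\{x\}\in\mathfrak M$, $\delta<\lambda^+$ and $(O_i)_{i<\delta}$ is an open local base at $x$, then $\mu(\{x\})=\inf_{i<\delta}\mu(O_i)$.

The measure space is *continuous* if every singleton belongs to $\mathfrak M$ and has measure $0$.

Let $\gamma$ be an ordinal, $A$ a set, and $X\subseteq{}^\gamma A$. The *cones* of $X$ are the nonempty sets
$$[s]=\{x\in X:s\subseteq x\},\qquad s\in{}^{<\gamma}A.$$
They generate the *bounded topology*. Any two cones are nested or disjoint.

**Theorem A** (Agostini–Barrera–Dimonte [1, Theorem 1.3]). *Let $\lambda\ge\mathfrak c$, and let $X\subseteq{}^\gamma A$ have weight at most $\lambda$ in the bounded topology. Then there is no continuous weak $\lambda^+$-measure space $(X,\mathfrak M,\mu)$.*

The hypothesis $\lambda\geq\mathfrak c$ is sharp [1, Proposition 5.3].

### The previous proof

To my knowledge, the only previous proof is the one in [1]. It proceeds as follows.

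1. It embeds $X$ in a space ${}^\kappa\lambda$ with $\kappa\le\lambda$ regular, and proves a trichotomy for ordered monoids (Section 2).
2. It develops natural infinitary sums, and kernels and restrictions of measure spaces (Sections 3 and 4).
3. By three separate arguments, it excludes monoids whose positive part has coinitiality different from $\kappa$, monoids that are not $0$-continuous, and monoids with a coinitial nowhere Archimedean sequence (Sections 6.1–6.3).
4. In the remaining case, it splits the measure into measures with second countable support, and excludes these by cardinality (Sections 6.4 and 6.5).

That analysis also describes the measures that exist when $\lambda<\mathfrak c$, which we do not consider here.

### What is new

Our proof needs no embedding, classification of monoids, natural sums or kernels. It rests on one observation, Lemma 2: a set $U$ with $\mu(U)<\mu(X)$ cannot contain uncountably many disjoint sets of positive measure, *whatever the monoid is*. Counting branches in a tree then shows that the support of $\mu$ has at most $\mathfrak c$ points in $U$, so $U$ has measure zero.

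The same lemmas give the following strengthening of the other principal conclusion of [1].

**Theorem B.** *Let $\lambda\ge\mathfrak c$, and let $X$ be any topological space of weight at most $\lambda$. Then there is no continuous weak $\lambda^+$-measure space $(X,\mathfrak M,\mu)$ in which $\mathfrak M$ is closed under complements.*

This was known for $T_0$ spaces, and hence for $\lambda^+$-Borel spaces, under the assumption $2^{<\lambda}=\lambda>\omega$ [1, Corollaries 8.10 and 8.11]. That assumption implies $\lambda\ge\mathfrak c$.

**Credit.** Lemma 1 is the small part of [1, Propositions 3.6 and 4.1] that we need. The inequality in Lemma 2 merges two estimates used for different classes of monoids in [1, Lemmas 6.5 and 6.9]. The final step, splitting a small support into singletons, is as in [1, Lemma 6.7]. Lemma 3 is classical: it is a tree form of Kurepa's bound on the size of linear orders with the countable chain condition (see [2] for background). The strategy of cutting a set into at most $\mathfrak c$ null pieces goes back to Ulam [3]. None of these results is assumed below.

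## 2. Proof of Theorem A

Suppose that $(X,\mathfrak M,\mu)$ is a continuous weak $\lambda^+$-measure space and that $X$ has weight at most $\lambda$. Call a set in $\mathfrak M$ *null* if its measure is $0$, and *positive* otherwise. Every point has a local base of size at most $\lambda$, so (M5) gives:

> **(R)** For every $a>0$, every point has an open neighbourhood of measure less than $a$.

**Lemma 1.** *Let $\mathcal P\subseteq\mathfrak M$ be a disjoint family of at most $\lambda$ sets. If every finite union of its members has measure at most $b$, then $\mu(\bigcup\mathcal P)\le b$. In particular, a disjoint union of at most $\lambda$ null sets is null.*

*Proof.* We use induction on the cardinal $\nu=|\mathcal P|$. The finite case is the hypothesis. If $\nu$ is infinite, enumerate $\mathcal P$ without repetition as $(P_i)_{i<\nu}$. Axiom (M4) applies to this sequence and to all its initial segments, so (S2) gives
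$$\mu\Big(\bigcup\mathcal P\Big)=\sup_{\alpha<\nu}\mu\Big(\bigcup_{i<\alpha}P_i\Big).$$
Since $|\alpha|<\nu$, each term is at most $b$ by induction. ∎

**Lemma 2.** *Suppose that, for every $a>0$, the space $X$ has a partition $\mathcal P_a\subseteq\mathfrak M$ into at most $\lambda$ sets of measure less than $a$. Then there is a positive $U\in\mathcal P_{\mu(X)}$ such that every disjoint family of positive subsets of $U$ is countable.*

*Proof.* By (M2) and Lemma 1, some $U\in\mathcal P_{\mu(X)}$ is positive. Thus $0<\mu(U)<\mu(X)$.

Fix $a>0$. We claim that $U$ does not contain infinitely many disjoint sets $V_1,V_2,\dots$ of measure at least $a$. Otherwise, for any distinct $P_1,\dots,P_n\in\mathcal P_a$,
$$\mu(P_1\cup\dots\cup P_n)=\mu(P_1)+\dots+\mu(P_n)\le\mu(V_1)+\dots+\mu(V_n)\le\mu(U).$$
Lemma 1 then gives $\mu(X)\le\mu(U)$, a contradiction.

Now let $\mathcal V$ be a disjoint family of positive subsets of $U$. By the claim, the sets
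$$\{W\in\mathcal V:\mu(W)\ge\mu(V)\},\qquad V\in\mathcal V,$$
are finite. They form a chain under inclusion, so there is at most one of each size. Their union is $\mathcal V$, which is therefore countable. ∎

An *antichain* is a set of sequences none of which is an initial segment of another.

**Lemma 3.** *Let $\delta$ be a limit ordinal, let $K\subseteq{}^\delta A$, and let $T$ be the tree of proper initial segments of members of $K$. If every antichain in $T$ is countable, then $|K|\le\mathfrak c$.*

*Proof.* The immediate successors of any node of $T$ form an antichain, so we can label them by distinct natural numbers. Call a node *splitting* if it has at least two immediate successors.

Fix $x\in K$. At each splitting node along $x$, choose an immediate successor that $x$ does not take. The chosen nodes leave $x$ at different coordinates, so they form an antichain. Hence $x$ passes through only countably many splitting nodes. List, in order, the labels of the successors that $x$ takes at these nodes. This gives a code for $x$ in ${}^{<\omega_1}\omega$.

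If $x\ne y$ are in $K$, their longest common initial segment $s$ is splitting. They pass through the same splitting nodes before $s$ and take different successors at $s$, so their codes differ. Thus $|K|\le|{}^{<\omega_1}\omega|=\aleph_1\cdot\mathfrak c=\mathfrak c$. ∎

**Proof of Theorem A.** A disjoint family of cones has at most $\lambda$ members, because $X$ has weight at most $\lambda$.

If $\gamma=0$, then $X$ has at most one point and is null. If $\gamma=\beta+1$, the cones $[s]$ with $s\in{}^\beta A$ partition $X$. Each is the smallest neighbourhood of its points, so it is null by (R) and (M3), and $X$ is null by Lemma 1. By (M2), then, $\gamma$ is a limit ordinal.

Every family $\mathcal C$ of cones has a disjoint subfamily with the same union: keep the cones $[s]$ for which $s$ is minimal subject to $[s]\in\mathcal C$. By (R) and (M3), the cones of measure less than $a$ cover $X$ for each $a>0$. So Lemma 2 applies with partitions into cones. Let $U$ be the positive cone it provides.

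Let $Z$ be the union of the null cones contained in $U$, and let $K=U\setminus Z$. If $s$ is a proper initial segment of some $x\in K$, then $U\cap[s]$ is a cone inside $U$ containing $x$, so it is positive. An antichain of such sequences $s$ gives disjoint positive subsets of $U$, and is therefore countable. By Lemma 3, $|K|\le\mathfrak c\le\lambda$.

Now $Z$ is a disjoint union of at most $\lambda$ null cones, and $K$ is a union of at most $\lambda$ null singletons. By Lemma 1, $U=Z\cup K$ is null, a contradiction. ∎

## 3. Proof of Theorem B

Suppose that such a measure space exists. Statement (R) and Lemmas 1 and 2 did not use the bounded topology, so they apply. The family $\mathfrak M$ is now closed under differences and under intersections of at most $\lambda$ sets.

List a base of $X$ as $(B_\alpha)_{\alpha<\lambda}$, allowing repetitions. For $a>0$, the basic sets of measure less than $a$ cover $X$, by (R) and (M3). Subtracting from each of these sets the union of the earlier ones gives a partition $\mathcal P_a$ as in Lemma 2. Let $U$ be the positive set that the lemma provides.

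For a binary sequence $s$ of length $\delta\le\lambda$, put
$$U_s=\{x\in U:\text{for all }\alpha<\delta,\ \ x\in B_\alpha\iff s(\alpha)=1\}\in\mathfrak M.$$
Incomparable sequences give disjoint sets. Hence the tree $T=\{s:\mu(U_s)>0\}$ has no uncountable antichain.

If $s$ has length $\lambda$, then $U_s$ is either empty or contained in every neighbourhood of any one of its points. It is therefore null, by (R) and (M3). Let $N$ be the set of minimal sequences $s$ for which $U_s$ is null. The sets $U_s$ with $s\in N$ are then pairwise disjoint and cover $U$.

Every proper initial segment of a member of $N$ lies in $T$. Since the levels of $T$ are countable, $N$ has only countably many members of each successor length. By Lemma 3, it has at most $\mathfrak c$ members of each limit length. Thus $|N|\le\lambda\cdot\mathfrak c=\lambda$. By Lemma 1, $U$ is null, a contradiction. ∎
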